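\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\def\CC{{\mathbb{C}}}
\def\FF{{\mathbb{F}}}
\def\HH{{\mathbb{H}}}
\def\PP{{\mathbb{P}}}
\def\ZZ{{\mathbb{Z}}}
\def\cA{{\mathcal{A}}}
\def\cP{{\mathcal{P}}}
\def\fc{{\mathfrak c}}
\def\fe{{\mathfrak e}}
\def\fg{{\mathfrak g}}
\def\fm{{\mathfrak m}}
\def\ft{{\mathfrak t}}
\def\fso{\mathfrak{so}}
\def\fsl{\mathfrak{sl}}
\def\CR{{\mathrm{CR}_4}}
\def\git{/\hspace{-1mm}/}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

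\title[Quaternions and sections of the spinor tenfold]{Quaternions and codimension four sections\\ of the spinor tenfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y. Liu and L. Manivel proved that the GIT moduli space of codimension four linear sections of the spinor tenfold is the weighted projective space $w\PP(2,3,5,6)$, and identified it with the moduli space of Kummer surfaces. We give a short proof that can be checked by hand, and that uses neither Vinberg's restriction theorem nor his determination of the little Weyl group. It rests on a model of the half-spin representation as a tensor product of two quaternion algebras. The basic invariants are obtained as traces of powers of a $6\times 6$ matrix.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the main theorem of the paper {\it On linear sections of the spinor tenfold II}, by Y. Liu and L. Manivel \cite{LM}. We work over the complex numbers.

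\smallskip
Let $\Delta$ be a half-spin representation of $\Spin_{10}$. It does not matter which one, since an outer automorphism exchanges them. The spinor tenfold is the variety of pure spinors in $\PP(\Delta^\vee)$, so its linear sections of codimension $k$ are parametrized by the Grassmannian $G(k,\Delta)$. Their geometry was studied by Kuznetsov \cite{Kuz}. Moduli first appear for $k=4$, and in this case $\CC^4\otimes\Delta$ is the degree one part of a $\ZZ_4$-grading of $\fe_8$. Vinberg's theory \cite{Vin} attaches to this grading a Cartan subspace $\fc$ and a little Weyl group $W_\fc$. A connection with abelian surfaces was found by Gruson, Sam and Weyman \cite{GSW}.

\smallskip
Liu and Manivel describe the quotient of $G(4,\Delta)$ in three steps. Vinberg's restriction theorem reduces the problem to the action of $W_\fc$ on $\fc$. Vinberg's tables identify $W_\fc$ with the reflection group $G_{31}$, whose degrees are $8,12,20,24$. Finally, a basis of $\fc$ and generators of $W_\fc$, obtained with the help of a computer (see \cite{dGEJ}), are used to show that Kuznetsov's quadratic line complex maps $\PP(\fc)$ onto the Igusa quartic. The later papers \cite{BBFM, dGEJ} start from the same results of Vinberg.

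\smallskip
All three steps can be replaced by linear algebra once the gamma matrices are well chosen. We write $\Delta=A\otimes B$, where $A$ and $B$ are two copies of the complex quaternions, in such a way that
$$\fso_{10}=\bigoplus_{P} P\otimes \ft_P .$$
Here $P$ runs over fifteen involutions forming a basis of $\fsl(A)$, and each $\ft_P$ is a Cartan subalgebra of $\fsl(B)$. Differentiating the action shows that a general point of $G(4,\Delta)$ is conjugate to $A\otimes a$ for some $a\in B$. Exponentiating gives $15\times 4=60$ reflections of $B$ under which every invariant is unchanged. On the other hand, the line complex of $K\in G(4,\Delta)$ is an endomorphism $\Theta$ of $\wedge^2K$, and it is diagonal when $K=A\otimes a$. The traces of $\Theta^2,\Theta^3,\Theta^5,\Theta^6$ are then independent polynomials in $a$, of degrees $8,12,20,24$. Since $7+11+19+23=60$, there is no room for any other invariant. We obtain:

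\begin{theorem*}
The GIT moduli space of codimension four sections of the spinor tenfold satisfies
$$G(4,\Delta)\git\Spin_{10}\;\simeq\; \PP(\fc)/W_\fc\;\simeq\; w\PP(2,3,5,6),$$
with weighted coordinates $\tr\Theta^2$, $\tr\Theta^3$, $\tr\Theta^5$, $\tr\Theta^6$. The six eigenvalues of $\Theta$ define an isomorphism from this space to the moduli space $\CR/S_6$ of Kummer surfaces, where $\CR$ is the Igusa quartic.
\end{theorem*}

Apart from textbook material, the computation of the quotient only uses the theorem of Shephard, Todd and Chevalley on invariants of reflection groups. Two more results are quoted in order to interpret the answer. The conjugacy of Cartan subspaces makes $\PP(\fc)/W_\fc$ independent of the choice of $\fc$. Igusa's theorem, which plays the same role in \cite{LM}, gives $\CR/S_6$ its modular meaning. No result of \cite{LM} or \cite{dGEJ} is used.

\smallskip
Several ingredients are borrowed. The plan is the familiar one for invariants of matrices under conjugation: restrict to diagonal matrices, exhibit the permutations, and use the characteristic polynomial. Reaching the Igusa quartic through the line complex is the idea of \cite{LM}. The eigenvalues of $\Theta$ turn out to be six quartics of Maschke \cite{Mas}, who knew the relations between them and used them to construct the invariants of $G_{31}$; they are written on a Cartan subspace in \cite[\S 4]{dGEJ}. Our model of $\Delta$ was suggested by the fact that a finite Heisenberg group fixes $\fc$ pointwise \cite{LM, BBFM}. A different elementary construction of $G_{31}$, without reference to $\Spin_{10}$, is due to Bonnaf\'e \cite{Bon}. What we add is the decomposition of $\fso_{10}$ above, and the direct proof that it allows.

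\smallskip
Section 2 describes the model. In Section 3 we diagonalize the line complex. In Section 4 we determine the ring of invariants and check that we have been working with a Cartan subspace. Section 5 deals with Kummer surfaces and concludes the proof.

\section{A model for the half-spin representation}

\subsection{Nine gamma matrices}
Let $\HH$ be the algebra of complex quaternions, with its usual basis $1,e_1,e_2,e_3=e_1e_2$. We endow it with the symmetric bilinear form $(\;,\;)$ for which this basis is orthonormal, and we denote transposes by $M^t$. The letter $i$ always stands for the scalar $\sqrt{-1}$. For $k\in\FF_3=\{1,2,3\}$, let
$$L_k(z)=ie_kz,\qquad R_k(z)=ize_k .$$
These are skew-symmetric involutions of $\HH$, and each $L_k$ commutes with each $R_l$. Two distinct $L$'s anticommute, and their product is $\pm i$ times the third one. The same holds for the $R$'s. Let
$$\cP=\{L_k,\; R_l,\; L_kR_l\;:\; k,l\in\FF_3\}.$$
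These fifteen involutions form a basis of $\fsl(\HH)$, and any two of them commute or anticommute. (Through $\HH\simeq\CC^2\otimes\CC^2$ they are the usual tensor products of Pauli matrices.)

Let $A$ and $B$ be two copies of $\HH$. On $\Delta=A\otimes B$, consider the nine operators
$$\Gamma_{kl}=L_{k-l}R_{k+l}\otimes L_kR_l,\qquad (k,l)\in\FF_3^2 .$$
Each one is a product of four commuting skew-symmetric involutions, which we call its {\it factors}. In particular it is a symmetric involution. The labels $(k-l,k+l,k,l)$ are the words of the classical tetracode.

\begin{lemma}\label{gamma}
The $\Gamma_{kl}$ anticommute pairwise. Up to nonzero scalars, the products of two distinct ones are exactly the $36$ operators obtained from some $\Gamma_{kl}$ by deleting one factor.
\end{lemma}

\begin{proof}
A nonzero vector of $\FF_3^2$ is killed by exactly one of the linear forms $k-l$, $k+l$, $k$, $l$. So if $m\neq m'$ are points of $\FF_3^2$, then $\Gamma_m$ and $\Gamma_{m'}$ have the same factor in one position and anticommuting factors in the other three. Hence they anticommute.

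Let $m''$ be the third point of the affine line through $m$ and $m'$. A linear form which is not constant on this line takes all three values there. So $\Gamma_m\Gamma_{m'}$ is proportional to $\Gamma_{m''}$ with the common factor deleted. The four lines through $m''$ account for its four factors.
\end{proof}

We now pass from nine gamma matrices to $\Spin_{10}$ in the standard way. Let $V_{10}$ have coordinates $(v_0,v_{kl})$ and quadratic form $q(v)=\sum v_{kl}^2-v_0^2$. The symmetric operators
$$v^\pm=\sum v_{kl}\Gamma_{kl}\pm v_0$$
satisfy $v^+v^-=v^-v^+=q(v)$. Using the bilinear form, view $v^+$ as a map $\Delta\to\Delta^\vee$ and $v^-$ as a map $\Delta^\vee\to\Delta$. Then $\Delta\oplus\Delta^\vee$ is a Clifford module of dimension $32$, so its two summands are the half-spin representations. Up to a constant, $u\wedge v\in\wedge^2V_{10}=\fso_{10}$ acts on them by
$$u^-v^+-v^-u^+\qquad\text{and}\qquad u^+v^--v^+u^-=-(u^-v^+-v^-u^+)^t .$$
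In particular the second action is dual to the first one, as the notation suggests. We retain two facts:
\begin{itemize}
\item the Clifford multiplication $v\mapsto v^+$ is an equivariant map $V_{10}\to S^2\Delta^\vee$;
\item the Lie algebra $\fso_{10}\subset\End(\Delta)$ is spanned by the $\Gamma_{kl}$ and the products of two distinct ones.
\end{itemize}

\subsection{Fifteen Cartan subalgebras}
To each $P\in\cP$, acting on $A$, we associate a subspace $\ft_P$ of $\fsl(B)$:
$$\begin{array}{l|l}
P & \ft_P\\ \hline
L_{k-l}R_{k+l} & \langle L_kR_l,\; L_k,\; R_l\rangle\\
L_r & \langle L_kR_l\;:\; k-l=r\rangle\\
R_r & \langle L_kR_l\;:\; k+l=r\rangle
\end{array}$$
Each $\ft_P$ is spanned by three commuting, linearly independent involutions. It is therefore the space of all traceless diagonal matrices in some basis of $B$. We call the four lines spanned by the vectors of this basis the {\it axes} of $\ft_P$.

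\begin{prop}\label{decomposition}
We have $\fso_{10}=\bigoplus_{P\in\cP}P\otimes\ft_P$. The sixty axes of the $\ft_P$ are distinct.
\end{prop}

\begin{proof}
For the first claim, sort the nine $\Gamma_{kl}$ and the $36$ operators of Lemma \ref{gamma} according to their component on $A$.

Suppose that $\ft_P$ and $\ft_{P'}$ share an axis. Anticommuting involutions have no common eigenvector, so the generators of $\ft_P$ commute with those of $\ft_{P'}$. Since Cartan subalgebras are maximal abelian, $\ft_P=\ft_{P'}$. But the fifteen triples in the table are distinct subsets of a basis of $\fsl(B)$, so $P=P'$.
\end{proof}

\section{Quadratic complexes of lines}

From now on we let $G=SL(A)\times\Spin_{10}$ act on $V=\Hom(A,\Delta)=\End(A)\otimes B$ by $(h,g).x=g\circ x\circ h^{-1}$. By the first fundamental theorem for $SL_4$, the homogeneous coordinate ring of $G(4,\Delta)$ is $\CC[V]^{SL(A)}$, the Pl\"ucker coordinates being quartics on $V$. Hence
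\begin{equation}\label{proj}
G(4,\Delta)\git\Spin_{10}=\Proj\CC[V]^G .
\end{equation}
In this section we construct some invariants and evaluate them on the subspace
$$\fc=\{x_a=1\otimes a\;:\; a\in B\}\subset V .$$
Thus $x_a(z)=z\otimes a$. The notation $\fc$ will be justified by Proposition \ref{cartan}.

\subsection{The spinor complex}
The quadratic map $v\mapsto\wedge^2v^+$ induces an equivariant linear map $S^2V_{10}\to S^2(\wedge^2\Delta)^\vee$. The image of the dual of $q$ is an invariant symmetric bilinear form on $\wedge^2\Delta$, with matrix $\sum\wedge^2\Gamma_{kl}-1$. It defines the spinor quadratic line complex of \cite{Kuz}.

We pull this form back by $x\in V$, and turn it into an endomorphism of $\wedge^2A$ by means of the $SL(A)$-invariant pairing $\wedge^2A\times\wedge^2A\to\wedge^4A=\CC$. The matrix of this pairing is the Hodge star $*$. Up to a convenient factor, the result is
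$$\Theta(x)=\frac12\,*\circ\Big(\sum_{k,l}\wedge^2(x^t\Gamma_{kl}x)-\wedge^2(x^tx)\Big)\in\End(\wedge^2A).$$
By construction $\Theta(x)$ is unchanged by $\Spin_{10}$ and conjugated by $SL(A)$. So
$$f_d(x)=\tr\Theta(x)^d$$
is a $G$-invariant polynomial of degree $4d$ on $V$.

\subsection{Maschke's quartics}
For $a=a_0+a_1e_1+a_2e_2+a_3e_3\in B$, let
$$s=a_0^4+a_1^4+a_2^4+a_3^4,\qquad w=4a_0a_1a_2a_3,\qquad u_1=2(a_0^2a_1^2+a_2^2a_3^2),$$
and define $u_2,u_3$ by permuting $1,2,3$ cyclically.

\begin{lemma}\label{eigenvalues}
The six eigenvalues of $\Theta(x_a)$ are
$$\begin{array}{lll}
s-3(u_1+u_2+u_3),\quad & -2s+6w, & -2s-6w,\\
s+3(-u_1+u_2+u_3),\quad & s+3(u_1-u_2+u_3),\quad & s+3(u_1+u_2-u_3).
\end{array}$$
\end{lemma}

\begin{proof}
Let $n=(a,a)$ and $\rho_{kl}=(a,L_kR_la)=-(a,e_kae_l)$, so that
$$x_a^tx_a=n,\qquad x_a^t\Gamma_{kl}x_a=\rho_{kl}\,L_{k-l}R_{k+l}.$$
The $\rho_{kl}$ are the entries of the Euler--Rodrigues matrix of $a$. Up to cyclic permutations, they are
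$$\rho_{11}=a_0^2+a_1^2-a_2^2-a_3^2,\qquad \rho_{23}=2(a_2a_3-a_0a_1),\qquad \rho_{32}=2(a_2a_3+a_0a_1).$$
Squaring, we get
\begin{equation}\label{squares}
\begin{array}{ll}
n^2=s+u_1+u_2+u_3,\qquad & \rho_{23}^2=2u_1-2w,\\[1mm]
\rho_{11}^2=s+u_1-u_2-u_3,\qquad & \rho_{32}^2=2u_1+2w,
\end{array}
\end{equation}
and in particular $\sum\rho_{kl}^2=3n^2$.

Identify $\wedge^2A$ with the space of skew-symmetric operators, on which $\wedge^2M$ acts by $S\mapsto MSM^t$. The $L_r$ and $R_r$ form a basis of this space. They are proportional to $1\wedge e_r\pm e_{r+1}\wedge e_{r+2}$, so $*L_r=L_r$ and $*R_r=-R_r$. The operator $\wedge^2(L_{k-l}R_{k+l})$ fixes $L_{k-l}$ and $R_{k+l}$, and changes the sign of the four other basis vectors. Therefore $\Theta(x_a)$ is diagonal, and its eigenvalues on $L_r$ and $R_r$ are respectively
$$\sum_{k-l=r}\rho_{kl}^2-2n^2\qquad\text{and}\qquad 2n^2-\sum_{k+l=r}\rho_{kl}^2 .$$
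It remains to substitute (\ref{squares}).
\end{proof}

These are the six quartics of \cite{Mas}. We include a verification of their classical properties.

\begin{lemma}\label{relations}
On $\fc$ we have $f_1=0$ and $4f_4=f_2^2$. Moreover $f_2,f_3,f_5,f_6$ define a finite map $\fc\to\CC^4$. In particular their restrictions to $\fc$ are algebraically independent.
\end{lemma}

\begin{proof}
The six eigenvalues clearly sum to zero. Let $U=u_1^2+u_2^2+u_3^2$ and $U'=u_1^2u_2^2+u_2^2u_3^2+u_3^2u_1^2$. Then
\begin{align*}
f_2&=12(s^2+3U+6w^2),\\
f_4&=36(s^4+6s^2U+9U^2+36U'-72su_1u_2u_3+48s^2w^2+72w^4),
\end{align*}
which gives
$$4f_4-f_2^2=72^2\Big((u_1u_2-su_3)^2-(u_3^2-w^2)(s^2-u_1^2-u_2^2+w^2)\Big).$$
The right hand side is zero, because for $\xi=2(a_1^2a_2^2-a_0^2a_3^2)$ and $\eta=a_0^4-a_1^4-a_2^4+a_3^4$ we have
$$u_1u_2-su_3=\xi\eta,\qquad u_3^2-w^2=\xi^2,\qquad s^2-u_1^2-u_2^2+w^2=\eta^2 .$$

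Now suppose that $f_2,f_3,f_5,f_6$ vanish at $x_a$. Then the first six power sums of the eigenvalues vanish, hence so do the eigenvalues, hence so do $s,w,u_1,u_2,u_3$. By (\ref{squares}) we get $n=\rho_{11}=\rho_{22}=\rho_{33}=0$, and therefore $a=0$. Homogeneous polynomials whose only common zero is the origin define a finite map.
\end{proof}

\section{The Cartan subspace and its invariants}

Let $W_\fc\subset GL(\fc)$ be the group of transformations induced by the elements of $G$ that preserve $\fc$. Its orbits lie in the fibers of the finite map of Lemma \ref{relations}. Applying this to the vectors of a basis, we see that $W_\fc$ is finite.

\subsection{Density and reflections}
Proposition \ref{decomposition} has two immediate consequences.

\begin{lemma}\label{dense}
$G.\fc$ is dense in $V$.
\end{lemma}

\begin{proof}
Choose $a\in B$ with a nonzero component along each axis of each $\ft_P$, so that $\CC a+\ft_Pa=B$ for all $P$. The differential at $(1,x_a)$ of the action map $G\times\fc\to V$ has image
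$$\fc+\fsl(A).x_a+\fso_{10}.x_a=(1\otimes B)\oplus\bigoplus_{P\in\cP}P\otimes(\CC a+\ft_Pa)=V .$$
So this map is dominant.
\end{proof}

\begin{lemma}\label{reflections}
$W_\fc$ contains at least sixty reflections.
\end{lemma}

\begin{proof}
Let $E$ be the projection of $B$ onto an axis of $\ft_P$, along the three other axes. Then $E-\frac14\in\ft_P$, so $P\otimes(E-\frac14)\in\fso_{10}$. Since $P$ is an involution, $\exp(i\pi P)=-1$, and therefore $\exp(i\pi P\otimes E)=1\otimes(1-2E)$. It follows that $\Spin_{10}$ contains
$$g=\exp\big(i\pi P\otimes(E-\tfrac14)\big)=h\otimes(1-2E),\qquad\text{where } h=\exp(-i\pi P/4)\in SL(A).$$
Now $(h,g).x_a=x_{(1-2E)a}$, so the reflection $1-2E$ belongs to $W_\fc$. Distinct axes give distinct reflections.
\end{proof}

\subsection{The ring of invariants}
Recall the theorem of Shephard, Todd and Chevalley \cite{ST, Che}. If a finite subgroup of $GL_r(\CC)$ is generated by reflections, then its ring of invariants is freely generated by $r$ homogeneous polynomials. If $d_1,\ldots,d_r$ are their degrees, the group has order $\prod d_j$ and contains exactly $\sum(d_j-1)$ reflections.

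\begin{prop}\label{invariants}
$\CC[V]^G$ is freely generated by $f_2,f_3,f_5,f_6$, and restriction to $\fc$ is an isomorphism $\CC[V]^G\simeq\CC[\fc]^{W_\fc}$. Moreover $f_1=0$ and $4f_4=f_2^2$ on all of $V$.
\end{prop}

\begin{proof}
Let $W\subset W_\fc$ be generated by the reflections of Lemma \ref{reflections}, and write $\CC[\fc]^W=\CC[g_1,\ldots,g_4]$ with $g_j$ homogeneous of degree $d_j$. Then $\sum d_j\geq 60+4$.

Express the restrictions of $f_2,f_3,f_5,f_6$ as polynomials in $g_1,\ldots,g_4$. Their Jacobian determinant with respect to the $g_j$ is nonzero, since they are algebraically independent. It is homogeneous of degree
$$8+12+20+24-\sum d_j\leq 0,$$
so it is a nonzero constant. The four restrictions thus span $\fm/\fm^2$, where $\fm$ is the ideal $(g_1,\ldots,g_4)$ of $\CC[\fc]^W$. Being homogeneous, they generate $\CC[\fc]^W$.

By Lemma \ref{dense}, restriction to $\fc$ is injective on $\CC[V]^G$. We get a chain of injections
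$$\CC[f_2,f_3,f_5,f_6]\subset\CC[V]^G\hookrightarrow\CC[\fc]^{W_\fc}\subset\CC[\fc]^W$$
whose composition is onto, so each of them is bijective. The same injectivity extends the two relations of Lemma \ref{relations} from $\fc$ to $V$.
\end{proof}

\noindent{\it Remark.} Since they have the same invariants, the finite groups $W$ and $W_\fc$ are equal. We have thus recovered that $W_\fc$ is a reflection group of order $8\cdot 12\cdot 20\cdot 24=46080$.

\subsection{Comparison with the grading of $\fe_8$}
Consider the $\ZZ_4$-grading of $\fe_8$ for which
$$\fg_0=\fsl(A)\times\fso_{10},\qquad \fg_1=A^\vee\otimes\Delta=V,\qquad \fg_2=\wedge^2A^\vee\otimes V_{10}.$$
A {\it Cartan subspace} is a maximal subspace of $\fg_1$ made of commuting semisimple elements. Its {\it little Weyl group} is the group induced on it by its normalizer in $G$. Any two Cartan subspaces are $G$-conjugate \cite[Theorem 1]{Vin}. So the next statement shows that our pair $(\fc,W_\fc)$ is, up to conjugation, the one considered in \cite{LM}.

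\begin{prop}\label{cartan}
$\fc$ is a Cartan subspace of $\fg_1$.
\end{prop}

\begin{proof}
We first note that the $f_d$ vanish at any nilpotent element $y\in\fg_1$. Indeed, by the Jacobson--Morozov theorem $[H,y]=y$ for some $H\in\fe_8$, which we may replace by its component in $\fg_0$. So the closure of $G.y$ contains the origin.

The module $\fg_2$ has multiplicity one in $V\otimes V$. Hence the bracket $\fg_1\times\fg_1\to\fg_2$ is a multiple of the map that sends $(x,y)$ to the skew-symmetric parts of the ten matrices $x^ty$ and $x^t\Gamma_{kl}y$. This multiple is not zero. Otherwise we would have $(\ad x)^4=0$ for all $x\in\fg_1$, and $f_2$ would vanish identically.

Let $y=\sum M_j\otimes b_j\in V$, where $(b_j)$ is a basis of $B$. Then
$$x_a^ty=\sum_j(a,b_j)M_j,\qquad x_a^t\Gamma_{kl}y=\sum_j(a,L_kR_lb_j)\,L_{k-l}R_{k+l}M_j .$$
So $y$ commutes with $\fc$ if and only if all the $M_j$ and $L_{k-l}R_{k+l}M_j$ are symmetric. Equivalently, each $M_j$ is symmetric and commutes with the nine operators $L_{k-l}R_{k+l}$. As these generate the algebra $\End(A)$, the condition is that the $M_j$ are scalars. In other words, the centralizer of $\fc$ in $\fg_1$ is $\fc$ itself.

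It remains to show that any $x\in\fc$ is semisimple. Its nilpotent part $x_n$ lies in $\fg_1$, because the automorphism defining the grading respects Jordan decompositions. It commutes with everything that commutes with $x$, so $x_n\in\fc$. The $f_d$ vanish at $x_n$, so $x_n=0$ by Lemma \ref{relations}.
\end{proof}

\section{Kummer surfaces}

\subsection{A reminder on their moduli}
A Kummer quartic is the image of the Jacobian of a genus two curve by the linear system of twice the theta divisor, and it determines the curve \cite[\S 10.3]{Dol}. Up to projective equivalence, Kummer quartics are thus parametrized by a dense open subset of the moduli space $\cA_2$ of principally polarized abelian surfaces. As in \cite[\S 5.6]{LM}, the {\it moduli space of Kummer surfaces} means the Satake compactification
$$\cA_2^*=\cA_2(2)^*/Sp_4(\FF_2),$$
where $\cA_2(2)^*$ is the Satake compactification with full level two structure.

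Let $p_d=z_1^d+\cdots+z_6^d$. Igusa's theorem \cite{Igu} (see \cite{vdG} for this form of the equations) states that $\cA_2(2)^*$ is isomorphic to the quartic threefold
$$\CR=\{p_1=0,\;\; 4p_4=p_2^2\}\subset\PP^5,$$
on which $Sp_4(\FF_2)\simeq S_6$ acts by permuting the coordinates. The moduli space of Kummer surfaces is therefore $\CR/S_6$.

\subsection{Proof of the Theorem}
By (\ref{proj}) and Proposition \ref{invariants}, both $G(4,\Delta)\git\Spin_{10}$ and $\PP(\fc)/W_\fc$ are isomorphic to
$$\Proj\CC[f_2,f_3,f_5,f_6]=w\PP(8,12,20,24)\simeq w\PP(2,3,5,6).$$
By Proposition \ref{cartan}, $\fc$ is a Cartan subspace and $W_\fc$ is its little Weyl group.

Symmetric polynomials in six variables are freely generated by $p_1,\ldots,p_6$, and taking $S_6$-invariants is exact. Hence
$$\CR/S_6=\Proj\CC[p_1,\ldots,p_6]/(p_1,\,4p_4-p_2^2)=\Proj\CC[p_2,p_3,p_5,p_6].$$
By Proposition \ref{invariants} again, sending $p_d$ to $f_d=\tr\Theta^d$ for $1\le d\le 6$ defines an isomorphism from this ring to $\CC[V]^G$, which multiplies degrees by four. The resulting isomorphism
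$$G(4,\Delta)\git\Spin_{10}\simeq\CR/S_6$$
maps the class of a semistable $K=x(A)$ to the eigenvalues of $\Theta(x)$, taken up to order and up to a common factor. \qed

\begin{coro}
A point $K=x(A)$ of $G(4,\Delta)$ is semistable if and only if $\Theta(x)$ is not nilpotent.
\end{coro}

\begin{proof}
The invariants of positive degree all vanish at $x$ exactly when all the $\tr\Theta(x)^d$ do.
\end{proof}

\noindent{\it Remark.} Here, as in \cite{LM}, the eigenvalues of $\Theta$ are read as a point of the Igusa quartic. One can also read them as the six branch points of a genus two curve, which leads to Klein's Kummer surface of the line complex. This is a different construction: according to \cite[\S 5.6]{LM} it defines a rational map of degree $16$ on $\CR$. It plays no role in the proof above.

\end{document}
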